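\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark}\newtheorem{example}[theorem]{Example}}

\newcommand{\Cbb}{\mathbb C}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Qbb}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Multiplicities in the global nilpotent cone]
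{Multiplicities in the global nilpotent cone and the moduli of the curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The components of the {\em global nilpotent cone\/} of a complex curve $X$
of genus $g\ge 2$ are labelled by discrete data. The multiplicities
computed so far depend only on these data and on $g$.

We prove that in general the multiplicities depend on $X$, and we determine
when they are preserved under specialization. Together, they determine $X$
up to automorphisms of the field $\Cbb$ and finitely many choices. In
particular, $X$ is defined over $\overline\Qbb$ if and only if only finitely
many curves have the same multiplicities as $X$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
Let $X$ be a smooth projective complex curve of genus $g\ge2$. The fiber
over $0$ of the Hitchin map of $X$ is the {\em global nilpotent cone.\/} As a
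set it is well understood. It is Lagrangian \cite{Lau}, and its components
are labelled by lists of ranks and degrees, in the same way for all curves
\cite{Boz}. It is not reduced, however, and the problem of finding the
multiplicities of its components is called `wide open' in \cite{BF}.

The multiplicities are known in rank $2$ \cite{Hit}. In arbitrary rank,
Hausel and Hitchin \cite{HH} compute them for the moduli space of bundles
and for the generically regular components, and components of Jordan type
$(n-1,1)$ are treated in \cite{Sub}, \S1.2. Bai and Fang \cite{BF} prove
that in coprime degree no component is reduced. Each of the known values is
a function of $g$ and of the label of the component.

We show that {\em no such formula exists in general,\/} in any genus, and we
describe the dependence on the curve. Call two curves {\em conjugate\/} if
one is obtained from the other by an automorphism of the field $\Cbb$.
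Conjugate curves have the same multiplicities, by transport of structure.
Our main result is a converse for specializations: if a very general member
of a family specializes to a curve that is not conjugate to it, then some
multiplicity goes up. Thus the multiplicities detect every algebraic
condition on the moduli of $X$ that is defined over $\Qbb$. This contrasts
with the behavior of the category of sheaves with singular support in the
cone, which is locally constant in families of curves (\cite{NY},
\cite{FK}).

The precise statement is in \S\ref{stat}. It involves only the components
that parametrize vector bundles on the multiple curves $kX\subset T^*X$. We
do not compute the values of their multiplicities, and we do not bound the
rank in which a jump first occurs.

The proof starts by writing a multiplicity on the special curve as a sum of
positive contributions from germs. A jump occurs exactly when a general
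vector bundle on $kX$ is a limit of nilpotent Higgs bundles of a different
Jordan type on nearby curves. To produce such germs we use flags. For
dimension reasons, an isolated flag in a nilpotent Higgs bundle follows every
deformation of the curve. We construct isolated flags in general bundles on
$kX$ which, as long as the Jordan type is kept, preserve a prescribed set
of incidences between points of the Jacobian and generalized theta
divisors. Finally, we show that such incidences can impose any algebraic
condition on $X$.

The last step uses von Staudt's constructions, as in the universality
theorems of Mn\"ev and Vakil (see \cite{Vak}). A related result, proved by
model theory, is Zilber's reconstruction of a curve from its abstract
Jacobian \cite{Zil}.

\subsection{Two examples}
We write $m_X(k,r,d)$ for the multiplicity of the component of rank $r$
bundles on $kX$ whose restriction to $X$ has degree $d$.

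\begin{example}
By \cite{HH}, for every curve $X$ of genus $g$,
$$m_X(k,1,d)=1\quad,\qquad m_X(1,r,d)=\prod_{i=2}^r i^{(2i-1)(g-1)}\quad.$$
The dependence on $X$ therefore requires $k\ge2$ and $r\ge2$.
\qed\end{example}

\begin{example}
Consider the smooth curves $X_\lambda: y^2=x^5-x+\lambda$ of genus $2$. This
family is not isotrivial, as it has nodal stable limits. The curves with
$\lambda$ transcendental are conjugate, so they share one function
$m(k,r,d)$. By Theorem~\ref{main}, for {\em every\/} algebraic $\lambda$
there is a triple with $m_{X_\lambda}(k,r,d)>m(k,r,d)$.
\qed\end{example}

\section{Statement of the result}\label{stat}

\subsection{Bundles on multiple curves}\label{prel}
Let $K$ be the canonical bundle of $X$. A Higgs bundle is a vector bundle
$E$ with a map $\theta:E\to E\otimes K$. The stable Higgs bundles of rank $n$
and fixed degree form a smooth variety of dimension $2\nu$, where
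$\nu=n^2(g-1)+1$. The vanishing of the characteristic polynomial gives $\nu$
equations on this variety. They define the global nilpotent cone, a scheme
of pure dimension $\nu$ (\cite{Lau}, \cite{Sim}).

Let $kX\subset T^*X$ be the $k$-th multiple of the zero section. Higgs
bundles with $\theta^k=0$ are the same as pure one-dimensional sheaves on
$kX$, and the two notions of stability agree \cite{Sim}. We will use the
following criterion twice.

\begin{lemma}\label{stable}
Let $E=L^0\supset\dots\supset L^k=0$ be subbundles with
$\theta L^j\subset L^{j+1}\otimes K$, and write
$L^j/L^{j+1}=V_j\otimes K^{-j}$. Assume that all $V_j$ have rank $r$, that
the induced maps $V_j\to V_{j+1}$ are injective for $j<k-1$, and that
$W=V_{k-1}$ is stable. Let $\delta=\sum_j(\deg W-\deg V_j)$. If $k>r\delta$,
then $(E,\theta)$ is stable.
\end{lemma}

\begin{proof}
An invariant subsheaf $E'$ with $0<\rk E'<kr$ induces subsheaves
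$V_j'\subset V_j\subset W$, of ranks $\rho_0\le\dots\le\rho_{k-1}$. The
number $\deg E'-\mu(E)\rk E'$ equals
$$\sum_j\bigl(\deg V'_j-\rho_j\mu(W)\bigr)
-(g-1)\sum_{j=1}^{k-1}(\rho_j-\rho_{j-1})\,j(k-j)
+\delta\,\frac{\rk E'}{kr}\quad.$$
The first sum is $\le0$. If the $\rho_j$ are all equal, it is at most
$-k/r<-\delta$. Otherwise $k\ge2$, and the middle term is at most
$-(k-1)\le-\delta$. In both cases the total is negative.
\end{proof}

Consider the vector bundles of rank $r$ on $kX$ whose restriction to $X$ is
stable of degree $d$. They are stable Higgs bundles of rank $n=kr$, by
Lemma~\ref{stable} with $\delta=0$. Their deformations are unobstructed,
also when $X$ varies. They form an irreducible family, since the extensions
of a bundle from $jX$ to $(j+1)X$ are parametrized by an affine space. As
$\chi(\cO_{kX})=-k^2(g-1)$, this family has dimension $\nu$. Its closure is
therefore a component $Z_X(k,r,d)$ of the nilpotent cone, and $m_X(k,r,d)$
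is the multiplicity of this component.

We regard $m_X$ as a function of $(k,r,d)$, and we compare such functions
pointwise.

\subsection{The main theorem}
Let $\tau(X)$ be the dimension of the smallest closed subset of $M_g$
defined over $\Qbb$ and containing $X$. Equivalently, $\tau(X)$ is the
transcendence degree of the field of moduli. Two curves are conjugate if
and only if they determine the same closed subset.

Throughout the paper, $\cX\to\Delta$ is a family of smooth projective curves
of genus $g\ge2$ over a smooth connected algebraic curve, and $o\in\Delta$
is a point. `Very general' means outside a countable union of proper closed
subsets.

\begin{theorem}\label{main}
For very general $s\in\Delta$ we have $m_{X_o}\ge m_{X_s}$. The two functions
are equal if and only if $X_o$ and $X_s$ are conjugate.
\end{theorem}

\begin{corol}\label{cor}
Let $X$ be a curve of genus $g\ge2$.
\begin{enumerate}
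\item The curves $X'$ of genus $g$ with $m_{X'}=m_X$ form finitely many
conjugacy classes.
\item $X$ is defined over $\overline\Qbb$ if and only if there are only
finitely many such curves $X'$.
\item $X$ has the multiplicities of a very general curve if and only if
$\tau(X)=3g-3$.
\item A family $\cX\to\Delta$ along which $m_{X_s}$ is constant is isotrivial.
\end{enumerate}
\end{corol}

In \S\ref{germs} we reduce these statements to three propositions, which are
proved in \S\S\ref{flags}--\ref{Eop}.

\section{Germs and multiplicities}\label{germs}

\subsection{Normalizing the cone}
Fix $(k,r,d)$. The relative moduli space of stable Higgs bundles is smooth
over $\Delta$. The relative nilpotent cone $\cN$ is locally cut out in it by
$\nu$ equations, and its fibers have dimension $\nu$. Hence $\cN$ is flat
over $\Delta$, of pure dimension $\nu+1$. The bundles considered in
\S\ref{prel} form a locally closed subscheme of $\cN$, smooth over $\Delta$.
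Its closure $\cZ$ is a component of $\cN$, and we write
$$[\cN]=\mu\,[\cZ]+\sum_i\mu_i\,[\cN_i]\quad.$$

We read off the multiplicity in a fiber from germs on the normalization, as
is done for normal cones in \cite{AF}, \S4.1 and \S5.3. Fix $s\in\Delta$. Let
$Z_{ij}$ be the components of the fiber over $s$ of the normalization of
$\cN_i$ that dominate $Z_{X_s}(k,r,d)$, and let $e_{ij}$ be their degrees
over it. Let $w_{ij}$ be the order of vanishing of a local parameter of
$\Delta$ at $s$ along a germ transversal to $Z_{ij}$ at a general point. By
\cite{Ful}, Lemma~1.7.2 and Example~1.2.3,
\begin{equation}\label{count}
m_{X_s}(k,r,d)=\mu+\sum_{i,j}\mu_i\,e_{ij}\,w_{ij}\quad.
\end{equation}

\begin{lemma}\label{jump}
We have $m_{X_s}(k,r,d)\ge\mu$, with equality for all but finitely many $s$.
If equality holds at $o$, then $\theta^k=0$ at all points of $\cN$ near a
general point of $Z_{X_o}(k,r,d)$.
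\end{lemma}

\begin{proof}
All terms in \eqref{count} are positive. The sum is empty exactly when no
$\cN_i$ contains $Z_{X_s}(k,r,d)$. This holds for almost all $s$, since
$\dim\cN_i\cap\cZ\le\nu$. Finally, $\theta^k=0$ on $\cZ$.
\end{proof}

\subsection{Three propositions}
An object on $X_o$ {\em deforms along $\Delta$\/} if it is the central member
of a holomorphic family of objects on curves $X_t:=X_{s(t)}$, where
$t\mapsto s(t)$ is a nonconstant map from a disc to $\Delta$ with $s(0)=o$.
We shrink the disc whenever necessary. For objects with a relative moduli
space, this means that the object lies on a component that dominates
$\Delta$. It is therefore a closed condition.

A {\em flag\/} in a Higgs bundle $(E,\theta)$ is a chain of subbundles
$0=F_0\subset\dots\subset F_l=E$ with $\theta F_i\subset F_{i-1}\otimes K$. It
is {\em isolated\/} if it is an isolated point of the space of flags in
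$(E,\theta)$ with the same ranks and degrees.

\begin{prop}\label{propflag}
Assume $m_{X_o}=m_{X_s}$ for very general $s$. Let $M$ be a stable Higgs
bundle on $X_o$ with $\theta^k=0$, whose rank is prime to $\chi(M)$, and let
$F$ be an isolated flag in $M$. Then $(M,F)$ deforms along $\Delta$, with
$\theta^k=0$ throughout.
\end{prop}

Let $J=\Pic^0X$. A bundle $B$ of slope $g-1$ determines the subscheme
$$\Theta_B=\{A\in J : \Hom(A,B)\ne0\}\quad,$$
defined by the vanishing of a determinant. Either $\Theta_B=J$, or $\Theta_B$
is a divisor numerically equivalent to $\rk B$ times the theta divisor.

\begin{defin}
A {\em configuration\/} on $X$ consists of finitely many distinct points
$A_i\in J$ and finitely many pairwise nonisomorphic stable bundles $B_j$ of
slope $g-1$, such that $\Theta_{B_j}\ne J$, and no $A_i$ is a singular point of
a divisor $\Theta_{B_j}$ with $\rk B_j>1$. A {\em deformation\/} of the
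configuration is a deformation of all the $A_i$ and $B_j$ that preserves
every incidence $A_i\in\Theta_{B_j}$.
\end{defin}

\begin{prop}\label{propconf}
Assume $m_{X_o}=m_{X_s}$ for very general $s$. Then every configuration on
$X_o$ deforms along $\Delta$.
\end{prop}

\begin{prop}\label{propuniv}
Every curve $X$ of genus $g\ge2$ carries a configuration with the following
property. If it deforms to a family of curves $X_t$ over a disc, then
$\tau(X_t)\le\tau(X)$ for very general small $t$.
\end{prop}

\subsection{The propositions imply the main theorem}
The inequality in Theorem~\ref{main} follows from Lemma~\ref{jump}, and
conjugate curves have the same multiplicities. Conversely, assume
$m_{X_o}=m_{X_s}$. By Propositions~\ref{propconf} and~\ref{propuniv},
$\tau(X_s)\le\tau(X_o)$. The $\Qbb$-closure of $X_s$ in $M_g$ contains the
whole image of $\Delta$, since $s$ is very general. Thus it contains the
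$\Qbb$-closure of $X_o$, and the two are equal by dimension. So $X_o$ and
$X_s$ are conjugate.

We turn to Corollary~\ref{cor}. Each function $X\mapsto m_X(k,r,d)$ is
constructible on $M_g$, since multiplicities of components of fibers are
generically constant in an algebraic family. By Lemma~\ref{jump} it is upper
semicontinuous. The set $\Sigma=\{X':m_{X'}\ge m_X\}$ is therefore closed. It
is invariant under $\Aut\Cbb$, so it is defined over $\Qbb$.

Suppose $m_{X'}=m_X$, and let $S$ be a $\Qbb$-irreducible component of
$\Sigma$ through $X'$. If $\tau(X')<\dim S$, there is a family $\cX\to\Delta$
with moduli in $S$ and with $X_o=X'$, whose very general member lies outside
the $\Qbb$-closure of $X'$. Then $m_{X'}\ge m_{X_s}\ge m_X=m_{X'}$, against
the theorem. Thus $S$ is the $\Qbb$-closure of $X'$, and this proves~(1).

A conjugacy class is finite exactly when $\tau=0$, so (2) follows. Part~(3)
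is the case $\Sigma=M_g$ of the argument just given. For~(4), suppose the
family is not isotrivial. Some rational function on $M_g$, defined over
$\Qbb$, is then nonconstant on $\Delta$. Its value is transcendental at a very
general $s$, and algebraic at some point $o$. The curves $X_o$ and $X_s$ are
not conjugate, so $m_{X_o}\ne m_{X_s}$.\qed

\section{Isolated flags in general bundles}\label{flags}

\subsection{Technical lemma}
In this subsection $C=kX$. All $\Hom$ and $\Ext$ groups are taken on $C$, and
$\chi(P,M)=\dim\Hom(P,M)-\dim\Ext^1(P,M)$. For a vector bundle $P$ on $C$,
the functor $\Ext^1(P,-)$ is right exact.

\begin{lemma}\label{technical}
Let $M$ be a stable sheaf on $C$ whose rank $n$ over $X$ is prime to
$\chi(M)$, and let $T\subset\Ext^1(M,M)$ be a subspace. There exist a vector
bundle $P$ on $C$ and a surjection $u:P\to M$ such that $\Hom(P,M)=\Cbb u$ and
$u^*:T\to\Ext^1(P,M)$ is an isomorphism.
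\end{lemma}

\begin{proof}
{\em Step 1: there is a bundle $G\neq0$ with $\Hom(G,M)=\Ext^1(G,M)=0$.\/}
Polarize $C$ by a line bundle pulled back from $X$. We use the extension to
arbitrary projective schemes of Faltings' criterion for semistability
(\cite{ACK}, Theorem~7.2). It states that for $b\gg a\gg0$ the semistable
sheaf $M$ is $a$-regular, and that there is a map
$\alpha:\cO(-b)^{p}\to\cO(-a)^{q}$ for which $\Hom(\alpha,M)$ is invertible.
The latter condition is open in $\alpha$. As $q>p$ and $C$ is a curve, a
general $\alpha$ is injective on every fiber. Let $G$ be its cokernel.

For any coherent sheaf $R$ on $C$, of rank $n_R$ over $X$, Riemann--Roch gives
\begin{equation}\label{RR}
\chi(G,R)=\rk G\cdot\bigl(\chi(R)-n_R\,\chi(M)/n\bigr)\quad.
\end{equation}

{\em Step 2: every bundle $P$ can be replaced, without changing
$U=\Hom(P,M)$ or $\Ext^1(P,M)$, by one whose evaluation map
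$P\to U^*\otimes M$ is surjective.\/}
Let $I$ be the image of the evaluation map, and suppose that its cokernel
$R$ is nonzero. Since $\End M=\Cbb$, we have $\Hom(R,M)=0$. As $R$ is a
quotient of a sum of copies of the stable sheaf $M$, formula \eqref{RR} shows
$\chi(G,R)\ge0$. Equality would force $R$ to be a sum of copies of $M$. So
there is a nonzero map $G\to R$.

This map determines a class in $\Ext^1(G,I)$, which we lift to $\Ext^1(G,P)$.
The resulting extension $P'$ of $G$ by $P$ has the same $\Hom$ and $\Ext^1$
into $M$ as $P$. The image of its evaluation map is strictly larger than
$I$. We conclude by noetherian induction.

We record a consequence. Suppose that $P\to U^*\otimes M$ is surjective and
$\Ext^1(P,M)=0$, and let $Q$ be a bundle with $\Hom(Q,M)=0$. The map
$\Ext^1(Q,P)\to U^*\otimes\Ext^1(Q,M)$ is onto. So every linear map
$\beta:U\to\Ext^1(Q,M)$ is the connecting map of an extension $P'$ of $Q$ by
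$P$, and then
\begin{equation}\label{connect}
\Hom(P',M)=\ker\beta\quad,\qquad\Ext^1(P',M)=\operatorname{coker}\beta\quad.
\end{equation}

{\em Step 3: the case $T=0$.\/}
If $L$ is the pull-back of a line bundle of degree $l$ on $X$, then
$\chi(L,M)=\chi(M)-ln$. Choose $\rho\ge2$ with $\rho\chi(M)\equiv1\bmod n$. We
can then find one very negative line bundle $P$, and a sum $Q$ of $\rho-1$
very positive ones, such that $\chi(P\oplus Q,M)=1$. Apply Step~2 to $P$,
then \eqref{connect} with $\beta$ surjective, and then Step~2 again. We obtain
a surjection $P_0\to M$ with $\Hom(P_0,M)=\Cbb$ and $\Ext^1(P_0,M)=0$.

{\em Step 4: the general case.\/}
Suppose that $u:P\to M$ is surjective, that $\Hom(P,M)=\Cbb u$, and that
$u^*:T\to\Ext^1(P,M)$ is onto. This holds for $P_0$. With $N=\ker u$, the
kernel of $u^*$ on $\Ext^1(M,M)$ is $\Hom(N,M)$. Assume that it contains a
nonzero $\xi\in T$.

Let $L$ be a line bundle as above, with $l\gg0$. The cokernel of
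$\xi_*:\Ext^1(L,N)\to\Ext^1(L,M)$ is $\Ext^1(L,M/\xi N)$. Since $M$ is pure,
$M/\xi N$ has rank less than $n$, and so $\xi_*\ne0$ for large $l$. Choose
$\epsilon_0$ with $\xi_*\epsilon_0\neq0$, and a hyperplane
$H\subset\Ext^1(L,M)$ not containing $\xi_*\epsilon_0$. By \eqref{connect} there
is an extension $Q$ of $L$ by a sum of copies of $P_0$ with $\Hom(Q,M)=0$ and
$\Ext^1(Q,M)=\Ext^1(L,M)/H$. The pull-back $\epsilon\in\Ext^1(Q,N)$ of
$\epsilon_0$ satisfies $\xi_*\epsilon\ne0$.

Let $N'$ be the extension of $Q$ by $N$ with class $\epsilon$, and let $P'$ be
its push-out along $N\to P$. Then $P'$ is a vector bundle, and $P'/N'=M$. We
have $\Hom(P',M)=\Cbb$, and $\Ext^1(P',M)$ has dimension one more than
$\Ext^1(P,M)$. Further, $\Hom(N',M)$ is the hyperplane in $\Hom(N,M)$ where
$\epsilon$ is sent to $0$, and it does not contain $\xi$. Hence
$T\to\Ext^1(P',M)$ is again onto, and its kernel is smaller. We repeat until
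the kernel vanishes.
\end{proof}

\subsection{Isolated flags follow the curve}
The next estimate comes from the description of flagged Higgs bundles as a
conormal space (cf.~\cite{Lau}, \cite{Gin}).

\begin{lemma}\label{follow}
A stable Higgs bundle on $X_o$ with an isolated flag deforms along $\Delta$,
together with the flag.
\end{lemma}

\begin{proof}
Let $n$ be the rank. Denote by $\mathfrak p$ the bundle of endomorphisms of
$E$ preserving the flag, and by $\mathfrak n$ the bundle of those lowering it.
The stack of triples $(s,E,F)$, with no Higgs field, is smooth of dimension
$1-\chi(\mathfrak p)$. Locally over it, the fields
$\theta\in H^0(\mathfrak n\otimes K)$ form the kernel of a map of vector bundles
whose ranks differ by $\chi(\mathfrak n\otimes K)=-\chi(\mathcal
End\,E/\mathfrak p)$. Therefore the stack of flagged Higgs bundles over
$\Delta$ has dimension at least $1+n^2(g-1)$ at every point.

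Near an isolated flag, its fiber over $o$ is quasi-finite over the stack of
stable nilpotent Higgs bundles on $X_o$, which has dimension $n^2(g-1)$. So
no component through the given point is contained in that fiber.
\end{proof}

\subsection{Proof of Proposition~\ref{propflag}}
Let $\cF\to\Delta$ be the moduli space of stable sheaves on the curves $kX_s$,
endowed with flags, with the numerical invariants of $(M,F)$. Let $S$ be a
component of the reduced fiber $(\cF_o)_{\rm red}$ through $(M,F)$. It suffices
to show that a general point $y=(M_y,F_y)$ of $S$ deforms along $\Delta$.

The map from $S$ to the moduli space of sheaves is generically quasi-finite,
because $F$ is isolated. So we may assume that $(\cF_o)_{\rm red}$ is smooth at
$y$, and that the Kodaira--Spencer map identifies $T_yS$ with a subspace
$T\subset\Ext^1(M_y,M_y)$. Let $u:P\to M_y$ be given by Lemma~\ref{technical},
and let $(D,0)$ be the smooth base of a versal deformation $P_z$ of the bundle
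$P$ on $kX_o$.

Near $(0,y)\in D\times S$, the complex $R\!\Hom(P_z,M_{y'})$ is represented by
a map $\cO\to\cO^{\dim T}$ that vanishes at $(0,y)$. Its derivative in the
directions of $S$ is the obstruction to extending $u$, namely
$u^*:T\to\Ext^1(P,M_y)$. This is invertible. By the implicit function
theorem, for every small $z$ there is exactly one point $y(z)$ near $y$ with
$\Hom(P_z,M_{y(z)})\ne0$. This space is spanned by a surjection $u_z$, and
$y(z)$ tends to $y$ as $z\to0$.

Define a flag in the Higgs bundle $P_z$ by
$$E_i=\ker u_z\cap\ker\theta^i\quad(0\le i\le k)\quad,\qquad
E_{k+i}=u_z^{-1}(F_{y(z),i})\quad.$$
We claim that it is isolated. Consider a germ of flags $E'$ in $P_z$ centered
at this one. The flagged quotients $P_z/E'_k$ give a germ in $S$, consisting
of sheaves that receive a nonzero map from $P_z$. This germ is therefore
constant, equal to $y(z)$. Since $u_z$ is unique up to scalars, $E'_i=E_i$ for
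$i\ge k$. For $i<k$ we have $E'_i\subset E_k\cap\ker\theta^i=E_i$, and equality
follows because these are subbundles of the same rank.

By versality, there are arbitrarily small $z$ for which $P_z$ is a general
point of a component $Z_{X_o}(k,r,d)$. For such $z$, Lemma~\ref{follow} gives a
deformation of $P_z$ and of its flag along $\Delta$. By Lemma~\ref{jump} and
the hypothesis, $\theta^k=0$ throughout this deformation. Taking the quotient
by the $k$-th step of the flag, we see that $y(z)$ deforms along $\Delta$ in
$\cF$. The same is then true of the limit $y$.\qed

\section{From configurations to flags}\label{conf}

We will encode a configuration in a flagged Higgs bundle whose Higgs field is
a chain of maps between vector bundles. The difficulty is to show that a
deformation with $\theta^k=0$ retains this shape. The following piece of
linear algebra will be applied at single points of the curve.

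\subsection{An isotropic cone}\label{cone}
Let $R_0,\dots,R_{k-1}$ be copies of a vector space $R$. Let $e$ be the
endomorphism of $\bigoplus R_j$ that maps $R_j$ identically to $R_{j+1}$ and
kills $R_{k-1}$, and put $L^j=\bigoplus_{i\ge j}R_i$. Fix varieties $\Fl_j$ of
partial flags in $R$, and let $\Fl=\prod\Fl_j$. A point $\Phi\in\Fl$ determines
a refinement $\widehat\Phi$ of the filtration $L^\bullet$.

Every flag near $\widehat\Phi$ can be written uniquely as
$u\widehat{\Phi}'$, with $\Phi'\in\Fl$ and $u=1+u_1+u_2+\cdots$, where $u_i$ maps
$R_j$ to $R_{j-i}$. Let $\mathcal S$ be the variety of pairs $(u,\Phi)$ such that
$e$ lowers the flag $u\widehat\Phi$. For such a pair, the block diagonal part
of $u^{-1}eu$ is
$$\eta=(\eta_0,\dots,\eta_{k-1})=[e,u_1]\quad,$$
and $\eta_j$ lowers the flag $\Phi_j$. The trace pairing makes $(\Phi,\eta)$ a
point of $T^*\Fl$. Let $\Lambda\subset T^*\Fl$ be the closure of the set of
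these points.

\begin{lemma}\label{isotropic}
The variety $\Lambda$ is conic, and $\sum\eta_j=0$ on $\Lambda$. If
$\kappa:T\to\Fl$ is a morphism from a smooth irreducible variety, then for
general $p\in T$ every covector in $\Lambda$ over $\kappa(p)$ annihilates the
image of $d\kappa_p$.
\end{lemma}

\begin{proof}
Let $h$ be the operator equal to $j$ on $R_j$, so that $[h,e]=e$. Conjugating
$u$ by the group generated by $h$ preserves $\mathcal S$ and rescales $\eta$.
Thus $\Lambda$ is conic. The sum of the blocks of $[e,u_1]$ telescopes to zero.

Consider a germ in $\mathcal S$. We write its flags as $u\gamma\widehat\Phi$,
with $\Phi$ fixed and $\gamma$ block diagonal. The stabilizer of $L^\bullet$ has
finitely many orbits on flags, so the punctured germ lies in a single orbit.
The Lie algebra of this stabilizer is orthogonal to $e$. Hence $e$ pairs to
zero with the velocity of the germ:
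$$0=\tr(e\,\dot uu^{-1})+\tr(u^{-1}eu\,\dot\gamma\gamma^{-1})
=\tr(e\,\dot u_1)+\sum_j\tr(\eta_j\dot\gamma_j\gamma_j^{-1})\quad.$$
Now $\tr(eu_1)=\tr(h[e,u_1])=\sum j\tr\eta_j=0$, as each $\eta_j$ is nilpotent.
So the last sum vanishes. This says that the Liouville form vanishes on
$\Lambda$, and therefore $\Lambda$ is isotropic.

Every subvariety of an isotropic variety is isotropic (\cite{CG},
Prop.~1.3.30). It follows that the Liouville form vanishes on every conic
subvariety of $\Lambda$. Apply this to the components of the part of $\Lambda$
over $\overline{\kappa(T)}$. By generic smoothness, those that dominate
$\overline{\kappa(T)}$ lie in its conormal variety. The others do not meet the
fiber over a general point.
\end{proof}

\subsection{The flagged Higgs bundle of a configuration}\label{build}
Let $A_1,\dots,A_a$ and $B_1,\dots,B_b$ be a configuration on $X=X_o$, with
$a\ge1$. We are free to add line bundles of degree $g-1$ to the $B_j$. For
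each $i$ we add $A_i(D_i)$ and $A_i(D_i')$, where $D_i,D_i'$ are general
effective divisors of degree $g-1$. We then add general line bundles until
the rank $r$ of $B=\bigoplus B_j$ is an odd prime. Note that $r>a$.

Choose general line bundles $A_{a+1},\dots,A_r$ of degree $-1$, and set
$$A'=A_1\oplus\dots\oplus A_a\quad,\qquad A=A_1\oplus\dots\oplus A_r\quad.$$
There are no nonzero maps between distinct summands of $A$, or between
distinct summands of $B$. We need two further facts.

\begin{itemize}
\item[(a)] For $i>a$, the maps $A_i\to B_j$ generate $B_j$ at a general point.
\item[(b)] For $i\le a$, if $\psi\in\Hom(B_j,A_i\otimes K)$ satisfies
$\psi\varphi=0$ for all $\varphi\in\Hom(A_i,B_j)$, then $\psi=0$.
\end{itemize}

For (a), take $A_0\in J\smallsetminus\Theta_{B_j}$ and $x\in X$. Evaluation at
$x$ identifies $\Hom(A_0(-x),B_j)$ with the fiber of $B_j$. This property is
open, so it holds for a general line bundle of degree $-1$.

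For (b), the two spaces of maps have the same dimension, by Serre duality. If
they are nonzero and $\rk B_j=1$, the claim is clear. If they are nonzero and
$\rk B_j>1$, then $A_i$ is a smooth point of $\Theta_{B_j}$. In this case both
spaces are lines, and the product of their generators in $H^0(K)=T^*_{A_i}J$ is
the differential of a local equation of $\Theta_{B_j}$. This is nonzero.

Let $\varphi\in\Hom(A,B)$ be very general. It embeds $A'$ as a
{\em subbundle\/} of $B$, because $D_i$ and $D_i'$ are disjoint. It is injective,
by~(a). Its component $A_i\to B_j$ is nonzero whenever $\Hom(A_i,B_j)\neq0$.

Choose a stable bundle $W$ of rank $r$, of degree prime to $r$, and so
positive that there is an injection $B\to W$. Consider the chain
$V_0\to\dots\to V_{k-1}$ given by
$$A\xrightarrow{\ =\ }A\xrightarrow{\ \varphi\ }B\xrightarrow{\ =\ }B
\longrightarrow W\xrightarrow{\ =\ }\cdots\xrightarrow{\ =\ }W\quad.$$
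It defines a Higgs field on $M=\bigoplus_jV_j\otimes K^{-j}$, with $\theta^k=0$.
The number $\delta>0$ of Lemma~\ref{stable} does not depend on $k\ge5$, and
$$\chi(M)=k\deg W-\delta-k^2r(g-1)\quad.$$
We take $k>r\delta$ with $k\equiv\pm1\bmod r\delta$. Since $r$ is odd, one of
the two signs makes $k\deg W-\delta$ prime to $r$. Then $M$ is stable, and
$\chi(M)$ is prime to the rank $kr$.

Let $L^j=\bigoplus_{i\ge j}V_i\otimes K^{-i}=\ker\theta^{k-j}$. We refine this
filtration to a flag $F$ in $M$ as follows. On $V_0$ we use the partial sums of
$A_1,\dots,A_r$, and on $V_1$ the partial sums taken in the opposite order. On
$V_2$ and $V_3$ we do the same with the $B_j$. The other $V_j$ are not refined.

\subsection{Deformations keep the shape}

\begin{lemma}\label{shape}
Let $(X_t,M_t,F_t)$ be a deformation of $(X,M,F)$ over a disc, with
$\theta_t^k=0$. The curve may be constant. Let $L^j_t$ be the members of $F_t$
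deforming the $L^j$. Then $\theta_tL^j_t\subset L_t^{j+1}\otimes K$.
\end{lemma}

\begin{proof}
Let $\eta_j(t)$ be the Higgs field induced on $L_t^j/L_t^{j+1}$. Suppose that
these are not all zero, and let $c$ be their least order of vanishing in $t$.
Their coefficients of $t^c$ are sections $\eta_j\in H^0(\mathcal End\,V_j\otimes
K)$, not all zero. Each $\eta_j$ lowers the flag on $V_j$. In particular
$\eta_j=0$ for $j\ge4$.

Let $x\in X$ be a point at which all maps of the chain are invertible. Use them,
and a trivialization of $K$, to identify all the fibers $V_{j,x}$ with $R=A_x$.
Then $\theta(x)=e$, and $F$ gives a point $\Phi\in\Fl$. Extend $x$ to a section
$x(t)$. Extend a basis of $R_0$ to sections of $M_t$ along $x(t)$, and apply the
powers of $\theta_t$. Since $\theta_t^k=0$, we obtain a frame in which
$\theta_t(x(t))=e$. In this frame $F_t$ gives a germ in $\mathcal S$. As
$\Lambda$ is closed and conic, the values $\eta_j(x)$ define a point of
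$\Lambda$ over $\Phi$.

The point $\Phi$ depends on $\varphi$. Its first two flags are fixed, and the
next two are the inverse images of fixed flags under $\varphi(x)$. We apply
Lemma~\ref{isotropic} to the map $\varphi\mapsto\Phi$. Since $\varphi$ is very
general, the conclusion holds for each $x$ in a countably infinite set chosen
in advance. The derivative of $\Phi$ in a direction $\varphi'\in\Hom(A,B)$ is
induced by $-\varphi(x)^{-1}\varphi'(x)$, acting on the third and fourth flags.
Put
$$\psi=\varphi^{-1}(\eta_2+\eta_3)\quad,$$
a rational map from $B$ to $A\otimes K$. We obtain the identities
$$\eta_0+\eta_1+\psi\varphi=0\quad,\qquad
\tr(\psi\varphi')=0\quad\text{for all }\varphi'\in\Hom(A,B)\quad.$$
They hold at infinitely many points of $X$, and hence everywhere.

By the second identity, the component of $\psi$ from $B_j$ to $A_i\otimes K$
kills every map $A_i\to B_j$. By~(a), $\psi$ takes values in $A'\otimes K$. Now
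$\varphi\psi=\eta_2+\eta_3$ is regular, and $\varphi$ embeds $A'$ as a subbundle.
Therefore $\psi$ is regular, and so $\psi=0$ by~(b).

It follows that $\eta_0+\eta_1=0$ and $\eta_2+\eta_3=0$. An endomorphism that
lowers two opposite flags is zero. Thus all $\eta_j$ vanish, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{propconf}}
We first check that $F$ is isolated. For a germ of flags in the fixed Higgs
bundle $M$, Lemma~\ref{shape} gives $L^j_t\subset\ker\theta^{k-j}=L^j$, so that
$L^j_t=L^j$. Each member $V'$ of the flag on $V_j$ satisfies
$\Hom(V',V_j/V')=0$, so it cannot move either.

By Proposition~\ref{propflag}, $(M,F)$ deforms along $\Delta$ with $\theta^k=0$.
By Lemma~\ref{shape}, $\theta_t$ induces a chain of maps
$V_{0,t}\to V_{1,t}\to V_{2,t}\to V_{3,t}$. The first and the last are
isomorphisms for small $t$. So $V_{1,t}$ and $V_{2,t}$ each carry two flags, and
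these remain opposite. They give decompositions
$$V_{1,t}=\bigoplus A_{i,t}\quad,\qquad V_{2,t}=\bigoplus B_{j,t}\quad,$$
deforming those of $A$ and $B$. The middle map deforms $\varphi$. Its component
$A_{i,t}\to B_{j,t}$ is therefore nonzero whenever $A_i\in\Theta_{B_j}$. This is
the required deformation of the configuration.\qed

\section{End of the proof}\label{Eop}

It remains to prove Proposition~\ref{propuniv}. We realize a birational model of
$J$ by a linear system of generalized theta divisors. We then use incidences to
control the coordinates of many of its points.

\subsection{A linear system of theta divisors}
Fix distinct points $p,q\in X$ with $h^0(p+q)=1$. For $L\in\Pic^{g-1}X$ put
$L'=L(p-q)$. We recall Weil's description of $\Theta_L\cap\Theta_{L'}$. Under
$A\mapsto L\otimes A^{-1}$, this intersection contains $q+W_{g-2}$ and
$K-p-W_{g-2}$, where $W_{g-2}$ is the locus of effective classes of degree $g-2$.
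These two varieties are distinct, because $h^0(p+q+D)=1$ for a general effective
$D$ of degree $g-2$. By Poincar\'e's formula, each accounts for half of the
intersection class. Hence $\Theta_L$ and $\Theta_{L'}$ are generically
transversal.

Let $L_1,\dots,L_\rho$ be general line bundles of degree $g-1$, with $\rho>g$.
Trivialize the fibers of $L_a(p)$ at $p$ and at $q$. For a nonzero vector
$v\in V=\Cbb^\rho$, let
$$B_v\subset\bigoplus_aL_a(p)$$
be the sheaf of sections whose value at $p$ is a multiple of $v$, and whose
values at $q$ add up to zero. This is a bundle of slope $g-1$. Write
$\Theta_v=\Theta_{B_v}$.

Normalize the Poincar\'e bundle at $p$. The sections of $B_v\otimes A^{-1}$ are
the pairs $(\sigma,\lambda)$, with $\sigma$ a section of $\bigoplus L_a(p)\otimes
A^{-1}$ and $\lambda\in\Cbb$, that satisfy $\sigma(p)=\lambda v$ and
$\sum\sigma_a(q)=0$. In the determinant of this linear system, $v$ occurs only in
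the column of $\lambda$. So the divisors $\Theta_v$ are cut out by sections of one
ample line bundle $\cL$ on $J$, and these sections depend linearly on $v$.

If $v$ is the $a$-th basis vector, then $B_v$ is an extension of
$\bigoplus_{b\ne a}L_b$ by $L_a'$. The corresponding section is
\begin{equation}\label{basis}
\vartheta_a'\prod_{b\ne a}\vartheta_b\quad,
\end{equation}
where $\vartheta_b$ and $\vartheta'_b$ are equations of $\Theta_{L_b}$ and
$\Theta_{L'_b}$. Restricting to the $\Theta_{L_a}$ shows that these sections are
independent. We identify $V$ with their span in $H^0(J,\cL)$.

Call a line in $\Pbb V$ {\em good\/} if the base scheme of the corresponding
pencil is reduced, of codimension $2$. This is an open condition.

\begin{lemma}\label{system}
For large $\rho$, the $L_a$ can be chosen with the following properties.
\begin{enumerate}
\item The map $f$ defined by $V$ is birational from $J$ onto its image $Y$.
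\item There is a dense open set $\Omega\subset\Pbb V$ such that, for
$v\in\Omega$, the divisor $\Theta_v$ is normal and is smooth off the base locus
of $V$, the bundle $B_v$ is stable, and a general line through $v$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ratios of the sections \eqref{basis} are the functions
$f_{L_a}/f_{L_b}$, where $f_L$ has divisor $\Theta_{L'}-\Theta_L$. Suppose that $f$
is not birational. Then there is an irreducible variety of pairs $A\ne A^*$ with
$f(A)=f(A^*)$ that dominates both factors $J$. Fix a general such pair. The ratio
$$\frac{f_L(A)\,f_{L_1}(A^*)}{f_L(A^*)\,f_{L_1}(A)}$$
is a rational function of $L$. It has a pole along the divisor
$\{L:A\in\Theta_L\}$, because distinct translates of the theta divisor are
distinct irreducible divisors. So it differs from $1$ for general $L$. Adding a
general $L_{\rho+1}$ therefore enlarges the subfield of $\Cbb(J)$ generated by
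the ratios. This can happen only finitely many times.

(2) By generality, the divisors $\Theta_{L'_a}$ have no common point. Further, any
two of the $2\rho$ divisors $\Theta_{L_a},\Theta_{L'_a}$ are generically
transversal, and any three meet in codimension $3$. By \eqref{basis}, the base
locus of $V$ is the union of the sets $\Theta_{L_a}\cap\Theta_{L_b}$ and
$\Theta_{L_a}\cap\Theta_{L'_a}$. At their general points the base ideal is
$(\vartheta_a,\vartheta_b)$, respectively $(\vartheta_a,\vartheta'_a)$. Two general
members of $V$ are transversal at these points.

By Bertini's theorem, the base scheme of a general pencil is then a generically
reduced complete intersection, so it is reduced. Similarly, a general $\Theta_v$
is smooth off the base locus and regular in codimension one, so it is normal.
Being ample, it is connected, and hence irreducible.

Finally, $B_v$ is semistable since $\Theta_v\ne J$. A proper subbundle of slope
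$g-1$ would split $\Theta_v$ into a sum of two nonzero effective divisors. So
$B_v$ is stable.
\end{proof}

Distinct points of $\Omega$ give distinct divisors, and thus nonisomorphic bundles.

\subsection{Forcing collinearity}
Let $\cE\subset\Omega$ be a finite set. Suppose that some triples in $\cE$ are
{\em marked,\/} each consisting of three distinct points on a good line.

\begin{lemma}\label{collinear}
There is a finite set $\mathcal A\subset J$, disjoint from the singular loci of the
$\Theta_v$ for $v\in\cE$, with the following property. In any deformation of a
configuration containing $\mathcal A$ and the $B_v$ for $v\in\cE$, the three theta
divisors of each marked triple lie in a pencil.
\end{lemma}

\begin{proof}
Let $\Theta_1,\Theta_2,\Theta_3$ be the divisors of a marked triple. The scheme
$Z=\Theta_1\cap\Theta_2$ is reduced, of codimension $2$, and it lies in $\Theta_3$.
The singular loci of the $\Theta_v$ have codimension at least $3$ in $J$. We can
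therefore choose finitely many points of $Z$ off these loci, in such a way that a
section of $\cL|_Z$ vanishing at them is zero. We put these points in $\mathcal A$.

In a deformation, let $\sigma_i\in H^0(J_t,\cL_i)$ be an equation of
$\Theta_{i,t}$. The schemes $Z_t=\Theta_{1,t}\cap\Theta_{2,t}$ form a flat family.
The chosen points move within $Z_t\cap\Theta_{3,t}$. By semicontinuity, $\sigma_3$
vanishes on $Z_t$ for small $t$.

The bundle $\cL_3\cL_1^{-1}\cL_2^{-1}$ is anti-ample. As $g\ge2$, its $H^1$ is zero,
and the Koszul complex of $Z_t$ gives
$$\sigma_3=c_1\sigma_1+c_2\sigma_2\quad,\qquad c_i\in H^0(J_t,\cL_3\cL_i^{-1})\quad.$$
The bundles $\cL_3\cL_i^{-1}$ are numerically trivial. Neither $c_i$ is zero, since
the three divisors are distinct. So both bundles are trivial, and the $c_i$ are
constants.
\end{proof}

\subsection{The configuration}
Choose a general basis $v_0,\dots,v_{\rho-1}$ of $V$. Its members then lie in
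$\Omega$, and the lines $\langle v_0,v_j\rangle$ are good. Let $N=\cL^g$. Choose
general points $A_1,\dots,A_a\in J$, so many that every form of degree $N$ vanishing
at all the $f(A_i)$ vanishes on $Y$. These points lie off the base locus of $V$. For
$j\ge1$ the numbers
$$x_{ij}=v_j(A_i)/v_0(A_i)$$
are finite and nonzero, and $v_j-x_{ij}v_0\in\Omega$. Note that $A_i$ lies on the
divisor of $v_j-x_{ij}v_0$.

Let $\mathfrak a$ be the ideal of polynomial relations over $\Qbb$ among the
$x_{ij}$. Write each of finitely many generators of $\mathfrak a$ as an equality
between two polynomials with nonnegative integer coefficients.

Consider a projective plane with basis $w_0,w_1,w_2$, and represent a number $x$ by
the point $w_1-xw_0$. Von Staudt's constructions produce the points for $x+y$ and
$xy$ from those for $x$ and $y$ and from the five points
$$w_0,\quad w_1,\quad w_2,\quad w_1-w_0,\quad w_1-w_2\quad.$$
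Each step intersects two distinct lines, each of which joins two distinct points
already constructed. Start from these five points and from the points
$w_1-x_{ij}w_0$, and construct both sides of each of our equalities. The two
constructions for a given equality end at the same point. We obtain a finite set
$\cE_0$ in the plane, and we mark all its collinear triples.

This set depends only on the numbers $x_{ij}$. We now place it in $\Pbb V$, by
choosing general vectors $w_0,w_1,w_2\in V$. For each pair $(i,j)$, with
$x=x_{ij}$, we also mark the following triples:
\begin{gather*}
\{v_0,\,v_j,\,v_j-xv_0\},\qquad\{v_0,\,w_0,\,v_0-w_0\},\\
\{v_j,\,w_0,\,v_j-xw_0\},\qquad\{v_j,\,w_1,\,v_j-w_1\},\\
\{v_j-xv_0,\,v_0-w_0,\,v_j-xw_0\},\qquad\{v_j-xw_0,\,v_j-w_1,\,w_1-xw_0\}.
\end{gather*}
Let $\cE$ consist of $\cE_0$ and of the points in these triples.

Every point of $\cE$ that involves some $w_l$ is a general point of $\Pbb V$, so
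$\cE\subset\Omega$. Every marked line other than the $\langle v_0,v_j\rangle$ is
either a general line or a general line through a point of $\Omega$, so all marked
lines are good. Let $\mathcal A$ be given by Lemma~\ref{collinear}. The bundles $B_v$
for $v\in\cE$, the set $\mathcal A$, and the points $A_i$ form a configuration on $X$.

\subsection{Proof of Proposition~\ref{propuniv}}
Suppose that this configuration deforms to a family $X_t$ over a disc. The marked
triples connect all points of $\cE$. By Lemma~\ref{collinear}, the deformed theta
divisors therefore lie in one complete linear system $|\cL_t|$ on $J_t$. They give a
holomorphic deformation of the set $\cE$ in this projective space, in which the marked
triples stay collinear.

Choose equations $\tilde v_j,\tilde w_l$ for the deformations of $v_j,w_l$. We scale
them so that the deformations of $v_0-w_0$, $w_1-w_0$, $w_1-w_2$ and $v_j-w_1$ are given
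by the same expressions in the $\tilde v_j,\tilde w_l$. The deformation of
$v_j-x_{ij}v_0$ is $\tilde v_j-\tilde x_{ij}\tilde v_0$, for a holomorphic function
$\tilde x_{ij}(t)$ with value $x_{ij}$ at $0$.

The vectors $\tilde v_0,\tilde v_j,\tilde w_0$ are independent for small $t$. The marked
triples then show that $v_j-x_{ij}w_0$ deforms to $\tilde v_j-\tilde x_{ij}\tilde w_0$.
In the same way, $w_1-x_{ij}w_0$ deforms to $\tilde w_1-\tilde x_{ij}\tilde w_0$. The
deformation of $\cE_0$ is obtained from these points by the same von Staudt
constructions as before. Hence the $\tilde x_{ij}(t)$ satisfy all relations in
$\mathfrak a$.

A rational polynomial outside $\mathfrak a$ does not vanish on the $\tilde x_{ij}(t)$ at
$t=0$. So for $t$ outside a countable set, the ideal of relations among the
$\tilde x_{ij}(t)$ is exactly $\mathfrak a$. Fix such a small $t$. There is then an
automorphism $\sigma$ of $\Cbb$ with $\sigma(x_{ij})=\tilde x_{ij}(t)$ for all $i,j$.

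Let $f_t$ be the rational map $(\tilde v_0:\dots:\tilde v_{\rho-1})$ on $J_t$, and let
$Y_t$ be its image. For small $t$ this image has dimension $g$. Its degree is at most
$\cL_t^g=N$, so it is cut out set-theoretically by forms of degree $N$. The deformation
preserves the incidence of $A_i$ with the divisor of $v_j-x_{ij}v_0$, and therefore
$$f_t(A_{i,t})=(1:\tilde x_{i1}(t):\dots:\tilde x_{i,\rho-1}(t))=\sigma(f(A_i))\quad.$$
By the choice of the $A_i$, every form of degree $N$ vanishing on $Y_t$ vanishes on the
conjugate variety $Y^\sigma$. Thus $Y^\sigma\subset Y_t$, and equality holds by dimension.

Since $Y^\sigma$ is birational to $J^\sigma$, we obtain a dominant rational map from
$J_t$ to $J^\sigma$. Up to a translation, it is an isogeny. The curve $X^\sigma$ is
defined over an algebraically closed field of transcendence degree $\tau(X)$. Every
abelian variety isogenous to its Jacobian is defined over the same field, and so are its
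polarizations. By Torelli's theorem, the moduli point of $X_t$ is rational over this
field. Hence $\tau(X_t)\le\tau(X)$.

This proves Proposition~\ref{propuniv}, and with it Theorem~\ref{main}.\qed

\end{document}
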